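\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[arrow,matrix]{xy}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Seg}{\mathrm{Seg}}
\newcommand{\coSeg}{\mathrm{coSeg}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Id}{Id}
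\DeclareMathOperator{\CMon}{CMon}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\lrar}{\longrightarrow}

\setlist[enumerate]{leftmargin=*}

\title{Path spaces and the universality of finite spans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Harpaz's theorem that spans of $n$-finite spaces with $m$-truncated backward leg form the free $m$-semiadditive $\infty$-category with $n$-finite colimits on one generator. The proof is an induction on $m$ which replaces the target by its opposite at each step. The step consists of one left Kan extension and one interchange of a limit with a colimit, performed on the diagram of path spaces of an $m$-finite space. It requires no identification of norm maps, no monoidal structures and no parametrized category theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

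One speaks of \textbf{ambidexterity} when a single object serves both as the colimit and as the limit of a diagram. The familiar instances are zero objects, for which the diagram is empty, and biproducts, for which it is indexed by a finite set. Hopkins and Lurie \cite{HL} showed that these are the first two stages of an infinite hierarchy. Call a space \textbf{$m$-finite} if it is $m$-truncated, has finitely many components and has finite homotopy groups. Suppose that limits and colimits indexed by $(m-1)$-finite spaces have been identified in an $\infty$-category $\D$. If $X$ is $m$-finite, one can then sum over the path spaces of $X$ to obtain a \textbf{norm map} from the colimit of an $X$-indexed diagram to its limit. When all these maps are invertible, $\D$ is called \textbf{$m$-semiadditive}. This holds for every $m$ in $K(n)$-local spectra \cite{HL} and in $T(n)$-local spectra \cite{CSY}.

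In the presence of biproducts, a matrix of natural numbers determines a map between sums of copies of any given object. The homotopy coherent form of such a matrix is a span of finite sets. Harpaz \cite{Har} proved that spans play this role at every stage of the hierarchy. For $-2\leq m\leq n$, let $\cS^m_n$ be the $\infty$-category whose objects are the $n$-finite spaces and whose morphisms are the spans $X\leftarrow Z\rightarrow Y$ in which $Z\to X$ is $m$-truncated. Write $\K_n$ for the class of $n$-finite spaces and $\Fun_{\K_n}$ for functors preserving $\K_n$-indexed colimits.

\begin{thm}[{Harpaz \cite[Theorem 4.1]{Har}}]\label{t:intro}
Let $-2\leq m\leq n$. The $\infty$-category $\cS^m_n$ is $m$-semiadditive and has $\K_n$-indexed colimits. For every $\infty$-category $\D$ with these two properties, evaluation at the point is an equivalence
\[ \Fun_{\K_n}(\cS^m_n,\D)\xrightarrow{\ \simeq\ }\D. \]
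\end{thm}

The case $n=m$ is \cite[Theorem 1.1]{Har}. The original proof is a double induction, which raises $n$ by a left Kan extension and $m$ by a right Kan extension. To pass between the two, Harpaz constructs an action of $\cS^{m-1}_m$ on $\D$ and expresses the units, counits and trace forms of Hopkins--Lurie in terms of it \cite[\S 3]{Har}. Cnossen, Lenz and Linskens \cite{CLL}, inspired by an alternative approach communicated to them by Yanovski, generalized the case $n=m$ to categories parametrized by an $\infty$-topos. They too iterate left and right Kan extensions, now in the parametrized sense. Their theorem is an input to the universal property of span $2$-categories in \cite{CLL2}, and a related freeness result is proved by Carmeli, Kapon and Nissan \cite{CKN}.

The purpose of this paper is to give a simpler proof of Theorem~\ref{t:intro}; we do not treat the parametrized generalizations. We induct on $m$ alone, and we approach $\cS^m_n$ from the \textbf{opposite} $\infty$-category $\A_m:=(\cS^{m-1}_m)^{\op}$. A functor $F:\A_m\to\D$ provides, for each point of an $m$-finite space $X$, a map $F(\ast)\to F(X)$ and a map $F(X)\to F(\ast)$. Call $F$ \textbf{coSegal} if the former always form a colimit cone, and \textbf{Segal} if the latter always form a limit cone. The inductive step is the chain
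\[ \Fun_{\K_n}(\cS^m_n,\D)\simeq\Fun^{\coSeg}(\A_m,\D)=\Fun^{\Seg}(\A_m,\D)\simeq\Fun_{\K_m}(\cS^{m-1}_m,\D^{\op})^{\op}. \]
The first equivalence is a left Kan extension, and it holds for every $\D$ with $\K_n$-indexed colimits. The last one is a matter of unwinding definitions, and it ends at an $\infty$-category which is equivalent to $\D$ by induction. Semiadditivity is needed for the equality in the middle. If $P_{x,y}$ denotes the space of paths in $X$ from $x$ to $y$, then the proof of this equality is the calculation
\[ F(X)\simeq\colim_{x}F(\{x\})\simeq\colim_{x}\lim_{y}F(P_{x,y})\simeq\lim_{y}\colim_{x}F(P_{x,y})\simeq\lim_{y}F(\{y\}). \]
It uses only that $X$-indexed colimits in $\D$ preserve limits, and so there is no map which needs to be recognized as a norm map.

Several ingredients are borrowed. The idea of playing a colimit condition on $F$ against a limit condition is Harpaz's, as is the type of cofinality argument in Proposition~\ref{p:kan}. The facts about colimits in \S\ref{s:colimits} also go back to \cite{Har}, and we take the words Segal and coSegal from \cite{CLL}. The relation between semiadditivity and the commutation of limits with colimits (Proposition~\ref{p:criterion}) is known from \cite[\S 4.3]{HL} and \cite{CLL}. Our contribution consists of two steps. The first is the passage to opposites, which lets a single Kan extension raise $m$ and $n$ together. The second is the interchange argument of Proposition~\ref{p:interchange}, which takes the place of the action of $\cS^{m-1}_m$ and of the analysis of trace forms. The borrowed statements are all proved below. We quote only the general facts about Kan extensions and about the span construction which are listed in \S\ref{s:prelim}.

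\section{Preliminaries}\label{s:prelim}

We use the language of \cite{HTT}. We write $\cS$ for the $\infty$-category of spaces, $\C^{\simeq}$ for the maximal subgroupoid of $\C$, and $\D^X$ for $\Fun(X,\D)$. For a functor $j:\A\to\B$ and an object $Y\in\B$ we put $\A_{/Y}:=\A\times_{\B}\B_{/Y}$. We shall need the following standard facts.
\begin{enumerate}[label=(K\arabic*)]
\item\label{k:cofinal} A functor which has a left adjoint is cofinal \cite[Theorem 4.1.3.1]{HTT}.
\item\label{k:restrict} If a diagram is a left Kan extension of its restriction to a full subcategory, then its colimits are the same as those of the restriction \cite[Lemma 4.3.2.7]{HTT}.
\item\label{k:pointwise} Let $F:\A\to\D$ be a functor such that $\A_{/Y}\to\A\to\D$ has a colimit for every $Y\in\B$. Then there are a functor $G:\B\to\D$ and a map $\eta:F\Rightarrow j^*G$ which exhibit each $G(Y)$ as this colimit. Moreover, $\eta$ induces an equivalence $\Map(G,G')\simeq\Map(F,j^*G')$ for every $G':\B\to\D$ \cite[\S\S 4.3.2--4.3.3]{HTT}.
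\end{enumerate}

\subsection{The span construction}\label{s:spans}

\begin{define}[\cite{Bar}]
An (adequate) \textbf{triple} $\C=(\C,\C^b,\C^f)$ is an $\infty$-category with two wide subcategories, whose morphisms are called \textbf{backward} and \textbf{forward}. We require that a backward map and a forward map with common target have a pullback, and that both classes be stable under these \textbf{mixed} pullbacks. A \textbf{map of triples} is a functor which preserves the two classes and the mixed pullbacks.
\end{define}

Barwick associates with each triple an $\infty$-category $\Span(\C)$. It has the following properties; see \cite[Theorem A and \S 2]{HHLN}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{s:maps} The objects of $\Span(\C)$ are those of $\C$. The space of maps from $X$ to $Y$ is the $\infty$-groupoid of diagrams $X\xleftarrow{p}Z\xrightarrow{q}Y$ with $p$ backward and $q$ forward, and composition is by pullback. Exchanging $\C^b$ and $\C^f$ replaces $\Span(\C)$ by its opposite.
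\item\label{s:limits} The construction $\Span$ is a limit preserving functor. Here limits of triples are formed separately on the three constituent $\infty$-categories.
\item\label{s:trivial} For an $\infty$-category $I$, put $I_f:=(I,I^{\simeq},I)$ and $I_b:=(I,I,I^{\simeq})$. Then there are natural equivalences $\Span(I_f)\simeq I$ and $\Span(I_b)\simeq I^{\op}$.
\end{enumerate}

In particular there are functors $\C^f\to\Span(\C)\leftarrow(\C^b)^{\op}$. We denote the image of a forward map $q$ again by $q$, and the image of a backward map $p$ by $\hat p$, so that the span in \ref{s:maps} is $q\circ\hat p$. Recording the backward leg of a span gives a fiber sequence
\begin{equation}\label{e:fiber}
\Map_{\C^f}(Z,Y)\xrightarrow{\ -\circ\hat p\ }\Map_{\Span(\C)}(X,Y)\lrar\big((\C^b)_{/X}\big)^{\simeq}
\end{equation}
over each backward map $p:Z\to X$. It is natural in the triple and in $Y\in\C^f$.

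\begin{rem}\label{r:product}
Since $\Span$ preserves products, we have two ways of producing coherent data in span $\infty$-categories.
\begin{enumerate}
\item Let $I\times J\to\C$ be a functor which sends morphisms of $I$ to forward maps, morphisms of $J$ to backward maps, and the product of a morphism of $I$ with a morphism of $J$ to a pullback square. It is then a map of triples $I_f\times J_b\to\C$, and so it induces a functor $I\times J^{\op}\to\Span(\C)$.
\item Let $\alpha:u\Rightarrow v$ be a natural transformation between maps of triples $\C\to\C'$, all of whose naturality squares are Cartesian. If its components are forward, then it is a map of triples $[1]_f\times\C\to\C'$, and so it induces $\alpha:\Span(u)\Rightarrow\Span(v)$. If its components are backward, then using $[1]_b$ we obtain $\hat\alpha:\Span(v)\Rightarrow\Span(u)$.
\end{enumerate}
\end{rem}

\subsection{Finite spaces and their spans}

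Let $\cS_n\subseteq\cS$ be the full subcategory of $n$-finite spaces. Thus $(-2)$-finite means contractible, and $(-1)$-finite means empty or contractible. The long exact sequence of homotopy groups shows that $\cS_n$ is closed under pullbacks, and that a space over an $n$-finite base is $n$-finite exactly when its fibers are. For $k\geq-1$, the path spaces $P_{x,y}=\{x\}\times_X\{y\}$ of a $k$-finite space $X$ are $(k-1)$-finite. Hence each map $i_x:\ast\to X$ is $(k-1)$-truncated.

Let $\cS_{n,m}\subseteq\cS_n$ be the wide subcategory of $m$-truncated maps, and set
\[ \cS^m_n:=\Span(\cS_n,\cS_{n,m},\cS_n),\qquad -2\leq m\leq n. \]
In particular $\cS^{-2}_n\simeq\cS_n$. For $m\geq-1$ we abbreviate $\T_m:=\cS_{m,m-1}$ and put
\[ \R_m:=\Span(\cS_m,\T_m,\T_m),\qquad\A_m:=\Span(\cS_m,\cS_m,\T_m)\simeq(\cS^{m-1}_m)^{\op}. \]
Every map of $m$-finite spaces is $m$-truncated, so inclusions of triples give functors
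\[ \R_m\lrar\A_m\xrightarrow{\ j\ }\cS^m_n. \]

\begin{rem}\label{r:legs}
Let $X$ be $m$-finite. A map $Z\to X$ in $\cS_n$ is $m$-truncated if and only if $Z$ is $m$-finite. Thus $j$ induces an equivalence on the $\infty$-groupoids of backward maps into $X$.
\end{rem}

\subsection{Colimits and the coSegal condition}\label{s:colimits}

The first lemma follows a standard pattern for transporting adjunctions to spans; compare \cite[Appendix C]{BH} and \cite{CLL}.

\begin{lem}\label{l:colimits}
Let $X$ be an $n$-finite space.
\begin{enumerate}
\item Every diagram $X\to\cS^m_n$ comes from a diagram in $\cS_n$. The latter has a colimit, which is computed in $\cS$ and is preserved by $\cS_n\to\cS^m_n$.
\item If $X$ is $m$-finite, then the left adjoint of the constant diagram functor $\cS^m_n\to(\cS^m_n)^X$ is also a right adjoint of it.
\end{enumerate}
\end{lem}
\begin{proof}
Straightening identifies $(\cS_n)^X$ with $(\cS_n)_{/X}$. By \ref{s:limits} we therefore have $(\cS^m_n)^X\simeq\Span((\cS_n)_{/X})$, where the backward maps are the $m$-truncated ones and all maps are forward. In particular, every diagram comes from $\cS_n$. The constant diagram functor becomes $\Span(X\times-)$.

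The left adjoint of $X\times-:\cS_n\to(\cS_n)_{/X}$ is the forgetful functor $U$, which computes colimits in $\cS$. Both functors are maps of triples. The unit is the graph $Z\to X\times Z$ and the counit is the projection $X\times Y\to Y$, and the naturality squares of both are Cartesian. By Remark~\ref{r:product}(2) they induce natural transformations on span $\infty$-categories. The two triangle composites are objectwise equivalences, since their components are images of the original ones. This gives an adjunction $\Span(U)\dashv\Span(X\times-)$ whose unit extends the original unit, and proves (1).

If $X$ is $m$-finite, then the graph and the projection are $m$-truncated, being base changes of $X\to X\times X$ and $X\to\ast$. We may then regard them as backward maps. This reverses both transformations, and the same argument gives $\Span(X\times-)\dashv\Span(U)$.
\end{proof}

Let $\E$ be one of the $\infty$-categories $\cS_n$ or $\T_n$, and let $\D$ have $\K_n$-indexed colimits. For $D\in\D$ we write $Z\otimes D$ for the colimit of the constant $Z$-indexed diagram on $D$. Since $\Map_{\E}(\ast,Z)\simeq Z$, a functor $F:\E\to\D$ has an \textbf{assembly map}
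\[ Z\otimes F(\ast)\lrar F(Z), \]
which is natural in $Z\in\E$ and whose components are the maps $F(i_z)$.

\begin{define}
We say that $F$ is \textbf{coSegal at $Z$} if this map is an equivalence. We say that $F$ is \textbf{coSegal} if this holds for all $Z$, that is, if $F$ is a left Kan extension of its restriction to the full subcategory $\{\ast\}$. A functor on $\cS^m_n$, $\A_m$ or $\R_m$ is coSegal if its restriction to the forward maps is.

Dually, let $\D$ have $\K_m$-indexed limits. A functor $F$ from $\A_m$, $\A_m^{\op}$ or $\R_m$ to $\D$ is \textbf{Segal at $Z$} if the maps $F(\hat i_z):F(Z)\to F(\ast)$ form a limit cone, and \textbf{Segal} if this holds for all $Z$. We write $\Fun^{\coSeg}$ and $\Fun^{\Seg}$ for the corresponding full subcategories of functors.
\end{define}

By naturality of the assembly map, a map between coSegal functors is an equivalence as soon as it is an equivalence at $\ast$.

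\begin{lem}\label{l:fubini}
Let $\varphi:X^{\triangleright}\to\E$ be a cone which is a colimit diagram in $\cS$. If $F:\E\to\D$ is coSegal at every value of $\varphi$, then $F\circ\varphi$ is a colimit diagram.
\end{lem}
\begin{proof}
The assembly map identifies $F\circ\varphi$ with $\varphi(-)\otimes F(\ast)$. For each $D\in\D$, the functor $\Map(-,D)$ carries this cone to $\Map(\varphi(-),\Map(F(\ast),D))$, which is a limit diagram.
\end{proof}

\begin{cor}\label{c:cosegal}
A functor $\cS^m_n\to\D$ preserves $\K_n$-indexed colimits if and only if it is coSegal.
\end{cor}
\begin{proof}
By Lemma~\ref{l:colimits}(1), it preserves these colimits if and only if its restriction to $\cS_n$ does. The coSegal condition is necessary because every space is the colimit of its points. It is sufficient by Lemma~\ref{l:fubini}.
\end{proof}

\section{Ambidexterity and interchange}\label{s:ambi}

We first recall the definition of Hopkins and Lurie \cite[Construction 4.1.8 and Definitions 4.3.4, 4.4.2]{HL}. Let $\D$ have $\K_m$-indexed colimits, and let $f:X\to Y$ be a map of spaces with $m$-finite fibers. The restriction functor $f^*:\D^Y\to\D^X$ has a left adjoint $f_!$, given by colimits over the fibers. One defines by induction what it means for $f$ to be \textbf{ambidextrous}, and at the same time one specifies a unit $\mu_f:\Id\Rightarrow f_!f^*$ of an adjunction $f^*\dashv f_!$.

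Equivalences are ambidextrous, with the evident unit. Suppose that the diagonal $\delta:X\to X\times_YX$ is ambidextrous, and let $\pi_1,\pi_2$ be the two projections. Base change and $\mu_\delta$ give a transformation
\[ \nu_f:f^*f_!\simeq(\pi_1)_!\pi_2^*\overset{\mu_\delta}{\Longrightarrow}(\pi_1)_!\delta_!\delta^*\pi_2^*\simeq\Id. \]
The map $f$ is ambidextrous if, for every base change $g$ of $f$, the transformation $\nu_g$ is a counit of an adjunction $g^*\dashv g_!$. In that case $\mu_f$ is the unit corresponding to $\nu_f$.

\begin{define}
An $\infty$-category $\D$ is \textbf{$m$-semiadditive} if it has $\K_m$-indexed colimits and $X\to\ast$ is ambidextrous for every $m$-finite space $X$.
\end{define}

Our proof of the universal property uses only the following consequence of this definition.
\begin{enumerate}[label=$(A_m)$]
\item For every $m$-finite space $X$, the constant diagram functor $\D\to\D^X$ has a left adjoint which is also a right adjoint of it.
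\end{enumerate}
Condition $(A_m)$ implies $(A_{m-1})$, and it holds for $\D$ if and only if it holds for $\D^{\op}$. It implies that $\D$ has $\K_m$-indexed limits and colimits, and that $\colim_X:\D^X\to\D$ preserves limits when $X$ is $m$-finite.

\begin{prop}\label{p:interchange}
Let $m\geq-1$ and let $\D$ satisfy $(A_m)$. A functor $F:\R_m\to\D$ is coSegal if and only if it is Segal. The same holds for functors $\A_m\to\D$.
\end{prop}
\begin{proof}
For a functor on $\A_m$, both conditions depend only on the restriction to $\R_m$, so it is enough to prove the first assertion. The equivalence $\R_m\simeq\R_m^{\op}$ exchanges the two conditions, and $(A_m)$ is self-dual. We may therefore assume that $F$ is coSegal. We show by induction on $k\leq m$ that $F$ is Segal at every $k$-finite space $X$. For $k=-2$ there is nothing to prove, so let $k\geq-1$.

Let $c:X^{\triangleright}\to\cS_{/X}$ be the tautological cone, which sends $x$ to $\{x\}$ and the cone point $\infty$ to $X$. Define
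\[ \Phi:X^{\triangleright}\times X^{\triangleright}\lrar\cS_m,\qquad\Phi(a,b):=c(a)\times_Xc(b). \]
It sends the product of the morphisms $x\to\infty$ and $y\to\infty$ to the square
\[ \xymatrix{
P_{x,y}\ar[r]\ar[d] & \{y\}\ar[d]\\
\{x\}\ar[r] & X.
} \]
In general, $\Phi$ sends each product of two morphisms to a pullback square. It sends each morphism in either variable to an equivalence or to a base change of a map $\ast\to X$, and hence into $\T_m$. By Remark~\ref{r:product}(1) it induces a functor to $\R_m$. Composing with $F$ we obtain
\[ H:X^{\triangleright}\times(X^{\triangleright})^{\op}\lrar\D. \]

A space over $X$ is the colimit of its fibers, so $\Phi$ is a colimit diagram of spaces in each variable separately. This has two consequences.
\begin{enumerate}[label=(\roman*)]
\item For every $b\in X^{\triangleright}$, the cone $H(-,b)$ is a colimit diagram. This is Lemma~\ref{l:fubini}, since $F$ is coSegal.
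\item For every $x\in X$, the cone $H(x,-)$ is a limit diagram. This is the dual of Lemma~\ref{l:fubini}. Indeed, the values $P_{x,y}$ and $\{x\}$ of $\Phi(x,-)$ are $(k-1)$-finite, so $F$ is Segal at each of them by induction.
\end{enumerate}
By (ii), the cones $H(x,-)$ for $x\in X$ form a limit cone in $\D^X$. By (i), the functor $\colim_X$ carries this cone to $H(\infty,-)$. Since $\colim_X$ preserves limits, $H(\infty,-)$ is a limit cone. It is the cone formed by the maps $F(\hat i_y):F(X)\to F(\ast)$, so $F$ is Segal at $X$.
\end{proof}

To see that $\cS^m_n$ is itself $m$-semiadditive we need to know that $(A_m)$ is also sufficient. The proof is the same interchange.

\begin{prop}[cf.\ {\cite[\S 4.3]{HL}}, \cite{CLL}]\label{p:criterion}
An $\infty$-category $\D$ is $m$-semiadditive if and only if it satisfies $(A_m)$.
\end{prop}
\begin{proof}
Necessity is immediate from the definition. Assume $(A_m)$. We show by induction on $k\leq m$ that every map $f:X\to Y$ with $k$-finite fibers is ambidextrous, the case $k=-2$ being part of the definition. This class of maps is stable under base change, and the diagonal $\delta$ of $f$ is ambidextrous by induction. It is therefore enough to prove that $\nu_f$ is a counit.

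Let $L\in\D^X$, and let $\theta:\pi_2^*L\to\delta_!\delta^*\pi_2^*L\simeq\delta_!L$ be the component of $\mu_\delta$. For $M\in\D^X$, the naturality of $\mu_\delta$ identifies the map
\[ \Map(M,L)\lrar\Map(\pi_2^*M,\delta_!L),\qquad\psi\mapsto\theta\circ\pi_2^*\psi, \]
with the equivalence $\Map(\delta^*\pi_2^*M,L)\simeq\Map(\pi_2^*M,\delta_!L)$ of the adjunction $\delta^*\dashv\delta_!$. So $\theta$ exhibits $L$ as the right Kan extension of $\delta_!L$ along $\pi_2$. As $\D$ has $\K_m$-indexed limits, this extension is computed fiberwise. That is, for $y\in Y$ and $x_2$ in the fiber $X_y$, the maps
\[ \theta:L(x_2)\lrar(\delta_!L)(x_1,x_2),\qquad x_1\in X_y, \]
form a limit cone. Taking the colimit over $x_2\in X_y$ we obtain a limit cone
\[ (f_!L)(y)\lrar((\pi_1)_!\delta_!L)(x_1)\simeq L(x_1),\qquad x_1\in X_y. \]
This cone is the restriction to $X_y$ of $(\pi_1)_!\theta$, which is the component of $\nu_f$ at $L$. Hence $\nu_f$ exhibits $f_!L$ as the right Kan extension of $L$ along $f$ for every $L$, and so it is a counit.
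\end{proof}

\begin{cor}\label{c:semiadditive}
For $-2\leq m\leq n$, the $\infty$-category $\cS^m_n$ has $\K_n$-indexed colimits and is $m$-semiadditive.
\end{cor}
\begin{proof}
Lemma~\ref{l:colimits} provides the colimits and condition $(A_m)$, so Proposition~\ref{p:criterion} applies.
\end{proof}

\section{The universal property}\label{s:proof}

Since $m$-semiadditivity implies $(A_m)$, Theorem~\ref{t:intro} follows from Corollary~\ref{c:semiadditive} and the following statement.

\begin{thm}\label{t:main}
Let $-2\leq m\leq n$, and let $\D$ be an $\infty$-category which has $\K_n$-indexed colimits and satisfies $(A_m)$. Then evaluation at $\ast$ is an equivalence $\Fun_{\K_n}(\cS^m_n,\D)\to\D$.
\end{thm}

One ingredient remains, and it does not involve semiadditivity.

\begin{prop}\label{p:kan}
Let $-1\leq m\leq n$ and let $\D$ have $\K_n$-indexed colimits. Then restriction along $j:\A_m\to\cS^m_n$ is an equivalence
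\[ j^*:\Fun^{\coSeg}(\cS^m_n,\D)\xrightarrow{\ \simeq\ }\Fun^{\coSeg}(\A_m,\D). \]
\end{prop}
\begin{proof}
Let $F:\A_m\to\D$ be coSegal. We compute its left Kan extension along $j$. For $Y\in\cS^m_n$ consider the functors
\[ Y\lrar(\T_m)_{/Y}\xrightarrow{\ \beta\ }(\A_m)_{/Y}. \]
Here the two comma $\infty$-categories are formed with respect to $\T_m\to\cS_n$ and $j$. The functor $\beta$ is induced by the inclusions of the forward maps, and $Y$ is included as the full subcategory of maps $\ast\to Y$.

We claim that $\beta$ has a left adjoint. An object of $(\A_m)_{/Y}$ is a span $\sigma=(X\xleftarrow{p}Z\xrightarrow{q}Y)$ with $X$ an $m$-finite space and $p$ an $m$-truncated map. Then $Z$ is $m$-finite, so $q$ is an object of $(\T_m)_{/Y}$ and $\hat p$ is a morphism $\sigma\to\beta(q)$. For any object $w:W\to Y$ of $(\T_m)_{/Y}$ we have a commutative square
\[ \xymatrix@C=4em{
\Map_{\T_m}(Z,W)\ar[r]^-{-\circ\hat p}\ar[d]_{w\circ-} & \Map_{\A_m}(X,W)\ar[d]^{w\circ j(-)}\\
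\Map_{\cS_n}(Z,Y)\ar[r]^-{-\circ\hat p} & \Map_{\cS^m_n}(X,Y).
} \]
By Remark~\ref{r:legs}, the right vertical map is a map over the $\infty$-groupoid $((\cS_m)_{/X})^{\simeq}$ of backward legs. By \eqref{e:fiber}, the left vertical map is its fiber over $p$. The square is therefore Cartesian. Taking vertical fibers over $q$ and $\sigma$, we find that composition with $\hat p$ is an equivalence $\Map(q,w)\simeq\Map(\sigma,\beta(w))$. This proves the claim, and so $\beta$ is cofinal by \ref{k:cofinal}.

The functor $F|_{\T_m}$ is a left Kan extension from $\{\ast\}$. The projection $(\T_m)_{/Y}\to\T_m$ is a right fibration, so it induces equivalences on slices. It follows that the restriction of $F$ to $(\T_m)_{/Y}$ is a left Kan extension from $Y$. By \ref{k:restrict} and the cofinality of $\beta$, the colimit of $F$ over $(\A_m)_{/Y}$ exists and agrees with its colimit over $Y$, which is $Y\otimes F(\ast)$.

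By \ref{k:pointwise} we obtain a left Kan extension $\eta:F\Rightarrow j^*G$ such that, for every $Y$, the maps
\[ F(\ast)\xrightarrow{\ \eta_\ast\ }G(\ast)\xrightarrow{\ G(i_y)\ }G(Y),\qquad y\in Y, \]
form a colimit cone. For $Y=\ast$ this says that $\eta_\ast$ is an equivalence. For general $Y$ it then says that $G$ is coSegal. Now $\eta$ is a map of coSegal functors which is invertible at $\ast$, so it is invertible.

Thus the functor $j^*$ of the statement has a left adjoint whose unit is invertible. It is also conservative, because equivalences of coSegal functors are detected at $\ast$. Hence it is an equivalence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We argue by induction on $m$, for all $n$ and $\D$ at once. By Corollary~\ref{c:cosegal} we have $\Fun_{\K_n}(\cS^m_n,\D)=\Fun^{\coSeg}(\cS^m_n,\D)$. For $m=-2$, this consists of the functors $\cS_n\to\D$ which are left Kan extensions from the full subcategory $\{\ast\}$. The assertion is then the existence and uniqueness of such extensions \cite[Proposition 4.3.2.15]{HTT}.

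Let $m\geq-1$. The $\infty$-category $\D^{\op}$ satisfies $(A_m)$, so it has $\K_m$-indexed colimits and satisfies $(A_{m-1})$. A functor $\A_m\to\D$ is Segal exactly when its opposite $\cS^{m-1}_m\to\D^{\op}$ is coSegal. We therefore have equivalences
\begin{align*}
\Fun^{\coSeg}(\cS^m_n,\D)&\simeq\Fun^{\coSeg}(\A_m,\D) &&\text{by Proposition~\ref{p:kan}}\\
&=\Fun^{\Seg}(\A_m,\D) &&\text{by Proposition~\ref{p:interchange}}\\
&\simeq\Fun^{\coSeg}(\cS^{m-1}_m,\D^{\op})^{\op} &&\text{by passing to opposites}\\
&\simeq\D &&\text{by the inductive hypothesis.}
\end{align*}
The first three commute with evaluation at $\ast$, and the last one is evaluation at $\ast$. This completes the induction.
\end{proof}

\section{Application to higher commutative monoids}

Let $m\geq-1$ and let $\D$ have $\K_m$-indexed limits. In the present terminology, the \textbf{$m$-commutative monoids} in $\D$ of \cite[\S 5.2]{Har} are the Segal functors $\cS^{m-1}_m\to\D$. We denote their $\infty$-category by $\CMon_m(\D)$, and we write $\Fun^{\K_m}$ for functors preserving $\K_m$-indexed limits. The two basic facts about these monoids proved in \cite{Har} can be read off from \S\ref{s:proof}.

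\begin{cor}
Restriction along $\cS^{m-1}_m\to\cS^m_m$ is an equivalence
\[ \Fun^{\K_m}(\cS^m_m,\D)\xrightarrow{\ \simeq\ }\CMon_m(\D). \]
If $\D$ is $m$-semiadditive, then evaluation at $\ast$ is an equivalence $\CMon_m(\D)\to\D$.
\end{cor}
\begin{proof}
Under the equivalence $\cS^m_m\simeq(\cS^m_m)^{\op}$, the inclusion $\cS^{m-1}_m\to\cS^m_m$ corresponds to $j^{\op}$. The first assertion is thus Proposition~\ref{p:kan} for $n=m$ and $\D^{\op}$, together with Corollary~\ref{c:cosegal}. The second then follows from Theorem~\ref{t:main} applied to $\D^{\op}$.
\end{proof}

\end{document}
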